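\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\crit}{\mathcal{P}}
\newcommand{\bphi}{\bar\varphi}
\title{When Is One Private Mechanism Best for Every Monotone Decision?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A data provider would like one publication mechanism that is best for all of its users. Schmutte and Yoder showed that the geometric mechanism is best for every user with a monotone decision problem when the data are binary, respondents are exchangeable, and the constraint is pure differential privacy. We replace these hypotheses with necessary and sufficient ones. A mechanism that is optimal in all monotone problems exists if and only if the data are binary, the privacy criterion is a form of $f$-differential privacy, and the distribution of the database given its count is stochastically increasing in the count. Adding canonical noise to the count is then optimal. The necessity of the last condition needs a regularity property that all standard criteria have, and we show that it can fail otherwise. We also find the largest class of decision problems for which the optimality result holds, and we determine, for an arbitrary statistic, when it suffices to add noise to that statistic.
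\end{abstract}

\section{Introduction}

A statistical agency publishes a figure once, and many people act on it. Under a privacy constraint the agency must decide what kind of error the figure will contain, and its users may disagree about which kind does the least harm. The agency's task is simple only when one mechanism is best for all of them.

Schmutte and Yoder (2022, Theorem 3), henceforth SY, identify an important case of this kind. Suppose the statistic counts binary records, the records are exchangeable, and the constraint is $\epsilon$-differential privacy ($\epsilon$-DP). Then adding two-sided geometric noise to the count is optimal for every user whose problem is \emph{monotone}, meaning that higher counts call for higher actions.

Applications often fall outside these hypotheses. Respondents differ in known ways, agencies use other privacy criteria, and users make several decisions at once. This paper finds how far each hypothesis can be relaxed. An example shows the issue for the prior.

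\begin{example}[Household Infections]\label{Ex:House}
Three people are tested for an infection. The first lives alone and is infected with probability $1/2$, independently of the others. The other two live together. Each is infected with probability $1/2$, and their results agree with probability $p\in(0,1)$. An agency publishes information about the number infected, subject to $\epsilon$-DP with $e^\epsilon=2$.

The records are exchangeable only when $p=1/2$, so this is the only case that SY's theorem covers. Our Theorem~\ref{T:Main} shows that the geometric mechanism is optimal in all monotone problems exactly when $p\le 2/3$.

To see what goes wrong above that threshold, let $p=0.9$ and consider a clinic whose stakes lie in telling one infection from two. Given that the count is one or two, the geometric mechanism lets it guess correctly with probability $44/66$. But a single infection is probably the person who lives alone, and two infections are probably the housemates. If the agency adds the same noise to $\theta_2+\theta_3-\theta_1$, the clinic is right with probability $49/66$. Other monotone users are hurt by this change. Indeed, when $p>2/3$, no mechanism is best for all of them.
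\end{example}

Our main result, Theorem~\ref{T:Main}, covers any full-support prior, any bounded integer data, and any privacy criterion that compares adjacent databases and survives post-processing. It gives three conditions for the existence of a mechanism that is optimal in all monotone problems.
\begin{itemize}
\item The data must be binary.
\item The criterion must be a form of $f$-DP. Pure, approximate and Gaussian DP qualify. R\'enyi DP and zero-concentrated DP (zCDP) do not.
\item The prior must be \emph{ordered}: conditioning on a higher count must make the database stochastically larger. Independent records qualify, however much their probabilities differ.
\end{itemize}
The conditions are jointly sufficient. The first two are always necessary. The third is necessary outside one nonstandard family of criteria, within which we give a counterexample.

The positive result holds for a class of problems that we call \emph{directional}. It includes monotone problems and supermodular problems with many actions, and Theorem~\ref{T:Directional} shows that it cannot be enlarged. The proof uses a comparison of experiments (Theorem~\ref{T:Compare}) that looks only at consecutive states and places no order on the signals of the worse experiment. Along the way, Theorem~\ref{T:Obliv} characterizes when mechanisms that depend only on the statistic suffice. It answers SY's question about multidimensional statistics and settles their conjecture about unbounded DP.

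\paragraph{Related Literature}
Ghosh, Roughgarden and Sundararajan (2012) proved the first universal optimality theorem for the geometric mechanism. They also showed that it fails among general mechanisms when users hold different priors over databases. Brenner and Nissim (2014) proved impossibility for sums under pure DP. Our impossibility results hold for each fixed common prior, use only monotone problems with two actions, and go beyond pure DP.

The model is SY's, and two of our ideas start from their paper. They observe in a footnote that exchangeability matters because it supplies a coupling of adjacent databases. They also explain their theorem by contrasting news that the state is high or low with news that it is central or extreme. We show that both observations lead to necessary and sufficient conditions. For exchangeable binary data, the reduction to oblivious mechanisms was extended to approximate DP by Pan, Wu, Xu and Zheng (2024) and to zCDP in SY's online appendix.

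The $f$-DP framework is due to Dong, Roth and Su (2022), and post-processing was studied as an axiom by Kifer and Lin (2010). Canonical noise is due to Awan and Vadhan (2023). Extending Awan and Slavkovi\'c (2018), they show that it yields uniformly most powerful tests for exchangeable binary data. This is essentially the two-action, exchangeable case of our positive result. Awan and Ramasethu (2024) prove optimality properties among additive noises, and Rassouli and Varasteh (2026) minimize worst-case error probability under approximate DP.

Theorem~\ref{T:Compare} belongs to the literature following Lehmann (1988), including Quah and Strulovici (2009) and Kim (2023). Among experiments with monotone likelihood ratios, Jewitt (2007) characterizes Lehmann's order by Blackwell comparisons on pairs of states. Cheng and Kim (2026) characterize the differentiable information measures that respect that order, and their first-order conditions are the closest relative of directionality. We require neither differentiability nor monotone likelihood ratios for the worse experiment. SY's Theorem 4 also permits an unordered competitor, for monotone problems and under a stronger hypothesis on likelihood ratios. Our proof uses a weighted form of the rearrangement inequality of Lorentz (1953).

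Section~\ref{S:Setting} describes the setting. Section~\ref{S:Obliv} treats oblivious mechanisms, and Section~\ref{S:Main} gives the optimality results. The appendix contains the proofs.

\section{Setting}\label{S:Setting}

\paragraph{Data}
A database is a vector $\theta\in\Theta=\{0,\dots,T\}^N$, with $N\ge2$. The data are \emph{binary} if $T=1$. Two databases are \emph{adjacent} if they differ in exactly one entry. The statistic is $\omega_\theta=\sum_i\theta_i\in\Omega=\{0,\dots,K\}$, where $K=NT$. The common prior $\beta_0$ has full support on $\Theta$. We write $\mu_0$ for the prior law of the statistic and $\beta^k$ for the law of $\theta$ given $\omega_\theta=k$. Respondents are \emph{anonymous} if $\beta_0$ is exchangeable.

\paragraph{Data Publication and Privacy Criteria}
A \emph{mechanism} assigns to each database a distribution $\pi_\theta$ on a standard Borel space of outputs. It is \emph{oblivious} if $\pi_\theta$ depends only on $\omega_\theta$.

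A \emph{privacy criterion} is a class $\crit$ of pairs of distributions $(P,Q)$. We require it to be closed under swapping $P$ and $Q$, and under applying the same garbling to both. To exclude trivial cases, $\crit$ must contain a pair with $P\ne Q$ and no mutually singular pair. A mechanism is \emph{private} if $(\pi_\theta,\pi_{\theta'})\in\crit$ for all adjacent $\theta,\theta'$.

The \emph{power function} of a pair is
\[
g_{P,Q}(\alpha)=\max\Big\{\textstyle\int h\,dQ \;:\; 0\le h\le 1,\ \int h\,dP\le\alpha\Big\},\qquad \alpha\in[0,1].
\]
By Blackwell's (1953) theorem, $(P',Q')$ is a garbling of $(P,Q)$ if and only if $g_{P',Q'}\le g_{P,Q}$. So if the power functions of the pairs in $\crit$ have a greatest element $g$, then $\crit=\{(P,Q):g_{P,Q}\le g\}$. We then call the criterion \emph{$g$-DP} and write $\delta=g(0)$. This is $f$-DP with $f=1-g$. For example, $(\epsilon,\delta)$-DP has
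\[
g(\alpha)=\min\{1,\ \delta+e^\epsilon\alpha,\ 1-e^{-\epsilon}(1-\delta-\alpha)\},
\]
and Gaussian DP has $g(\alpha)=\Phi(\Phi^{-1}(\alpha)+s)$ for some $s>0$, where $\Phi$ is the standard normal cdf.

A criterion is \emph{regular} unless it is $g$-DP with both $g(0)>0$ and $g'(0+)=\infty$. Pure, approximate, Gaussian, R\'enyi and zero-concentrated DP are all regular.

\paragraph{The Decision Maker}
A decision problem consists of a compact metric space $A$ of actions and a continuous payoff $u:A\times\Omega\to\R$. For $z\in\R_+^\Omega$, let
\[
U_z(a)=\sum_\omega z(\omega)u(a,\omega),\qquad v(z)=\max_{a\in A}U_z(a).
\]
A mechanism matters to the user only through the \emph{induced experiment} $\sigma_k=\sum_\theta\beta^k(\theta)\pi_\theta$, $k\in\Omega$. Its value $V(\sigma)$ is the user's expected payoff from acting optimally on the output. With finitely many outputs, $V(\sigma)=\sum_s v\big((\mu_0(k)\sigma_k(s))_{k\in\Omega}\big)$.

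Following SY, a problem is \emph{monotone} if $A\subset\R$ and the payoffs satisfy the interval dominance order of Quah and Strulovici (2009). That is, suppose $a'<a''$, $\omega'<\omega''$, and $a''$ maximizes $u(\cdot,\omega')$ on $A\cap[a',a'']$. Then $u(a'',\omega'')\ge u(a',\omega'')$, strictly if $u(a'',\omega')>u(a',\omega')$.

\paragraph{The Designer's Objective}
A private mechanism is \emph{optimal} in a problem if no private mechanism, oblivious or not, has a higher value. It is \emph{universal} if it is optimal in every monotone problem. A universal mechanism may depend on the prior.

\section{Couplings and Oblivious Mechanisms}\label{S:Obliv}

We first ask when the designer can ignore everything about the database except the statistic. The answer does not use the structure of a sum. For Theorem~\ref{T:Obliv} and its corollary, $\Theta$ may be any finite connected graph, with edges joining adjacent databases, and $\omega$ may be any function on it.

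Two distinct values $x,y$ of the statistic are \emph{neighbors} if they are taken at some pair of adjacent databases. They are \emph{linked} if $\beta^x$ and $\beta^y$ have a coupling supported on adjacent pairs.

\begin{thm}[Characterization of When Oblivious Mechanisms Suffice]\label{T:Obliv}
Under $g$-DP, the following are equivalent.
\begin{enumerate}[i.]
\item For every private mechanism, the oblivious mechanism with the same induced experiment is private.
\item In every decision problem, restricting to oblivious mechanisms does not lower the supremum of the value.
\item All neighboring values of the statistic are linked.
\end{enumerate}
\end{thm}

When these hold, we say that oblivious mechanisms \emph{suffice}. Condition (iii) does not involve $g$, so the answer is the same at every privacy level.

\begin{cor}[Other Statistics and Unbounded Privacy]\label{C:Apps}
Assume $g$-DP and a full-support prior.
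\begin{enumerate}[i.]
\item Oblivious mechanisms never suffice for a sum with $T\ge2$. Nor do they suffice for the vector of counts of two or more binary characteristics that can occur in any combination.
\item They suffice for the histogram of mutually exclusive categories when respondents are anonymous.
\item Let databases be multisets of records, adjacent when one record is added or removed (unbounded DP), and let the statistic be the sum. With binary records, oblivious mechanisms suffice if and only if the number of zeros is independent of the number of ones. They never suffice if $\Theta$ contains $\emptyset$, $\{2\}$ and $\{1,1\}$.
\end{enumerate}
\end{cor}

SY conjectured that their two theorems on oblivious mechanisms have counterparts for unbounded DP. Part (iii) confirms this for magnitude data. For binary data it shows that anonymity is not enough. For example, the independence condition fails for i.i.d.\ records when the size of the database is uniform on $\{0,\dots,N\}$.

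We now return to the setting of Section~\ref{S:Setting}.

\begin{defn}[Ordered Priors]
With binary data, the prior is \emph{ordered} if $k-1$ and $k$ are linked for every $k=1,\dots,N$.
\end{defn}

By Strassen's (1965) theorem, this says that $\beta^k$ stochastically dominates $\beta^{k-1}$ in the coordinatewise order. Pemantle (2000) calls the property \emph{stochastically increasing levels}.

\begin{prop}[Examples of Ordered Priors]\label{P:Ordered}
Every anonymous prior has a neighborhood consisting of ordered priors. Every prior with independent records is ordered, as is every strongly Rayleigh prior. An ordered prior remains ordered when it is reweighted by a positive function of the count.
\end{prop}

The last statement covers records that are independent given a common shock that multiplies everyone's odds.

\section{Monotone Problems and the Canonical Mechanism}\label{S:Main}

Fix a $g$-DP criterion. Awan and Vadhan (2023) construct an absolutely continuous cdf $F$, symmetric about zero, such that
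\begin{equation}\label{E:CND}
F(x+1)=g(F(x))\quad\text{whenever }F(x)>0,
\end{equation}
and such that $Z\sim F$ and $Z+1$ have power function exactly $g$. With binary data, the \emph{canonical mechanism} publishes $\omega_\theta+Z$. Under $\epsilon$-DP, $Z$ is geometric noise plus an independent uniform variable on $(-\frac12,\frac12)$, so the canonical mechanism is equivalent to the geometric one. Under Gaussian DP, we may take $Z$ to be Gaussian.

\subsection{Existence of a Universal Mechanism}

\begin{thm}[Universal Optimality]\label{T:Main}
Under a regular privacy criterion, a universal mechanism exists if and only if
\begin{enumerate}[(a)]
\item the data are binary;
\item the criterion is $g$-DP for some $g$; and
\item the prior is ordered.
\end{enumerate}
When these conditions hold, the canonical mechanism is universal.

Without regularity, (a)--(c) remain sufficient, (a) and (b) remain necessary, and (c) is necessary for an oblivious mechanism to be universal.
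\end{thm}

In particular, with binary data and $\epsilon$-DP, the geometric mechanism is universal exactly when the prior is ordered. For any other prior, no mechanism is universal.

The necessity of the conditions comes from users who need to know whether the statistic is zero. Only one database has that statistic. Serving all these users forces the mechanism to separate it from every other database as sharply as privacy allows. With binary data and $\delta=0$, this forces the mechanism to be oblivious, and an oblivious mechanism can be beaten when the prior is not ordered. With magnitude data and $\delta=0$, it forces the output to depend only on the number of nonzero records. Users at the top of the range make an incompatible demand.

Condition (b) excludes two widely used criteria, those of Mironov (2017) and Bun and Steinke (2016).

\begin{cor}[Divergence-Based Criteria]\label{C:Renyi}
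Under R\'enyi DP of any order in $(1,\infty)$, and under zCDP, there is no universal mechanism for any $T$ or any prior.
\end{cor}

The regularity assumption cannot simply be deleted.

\begin{prop}[An Irregular Criterion]\label{P:Irregular}
Let $g(\alpha)=\frac12+\frac12\Phi(\Phi^{-1}(2\alpha)+1)$ for $\alpha\le\frac12$, and $g(\alpha)=1$ otherwise. With $N=3$ and binary data, there is a prior that is not ordered but admits a universal mechanism under $g$-DP.
\end{prop}

\subsection{Directional Problems}

The remaining hypothesis concerns the user. Fix cutoffs $1\le k<l\le K$. For a positive vector $z$ and $b,c\ge1$, let $z^{b,c}$ be obtained by multiplying $z(\omega)$ by $b$ for $\omega<k$ and by $c$ for $\omega\ge l$.

\begin{defn}[Directional Problems]
A decision problem is \emph{directional} if, for all such $k,l,z,b,c$,
\begin{equation}\label{E:Dir}
v(z)+v(z^{b,c})\le v(z^{b,1})+v(z^{1,c}).
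\end{equation}
\end{defn}

The two sides of \eqref{E:Dir} split the same total weight between two signals. On the left, the signals suggest that the state is central or extreme. On the right, they suggest that it is low or high. A directional user always weakly prefers the second split. No order on actions is involved.

\begin{prop}[Examples of Directional Problems]\label{P:Dir}
The following problems are directional:
\begin{enumerate}[i.]
\item monotone problems;
\item problems in which $A$ is a sublattice of $\R^m$ and $u$ is supermodular in $a$, with increasing differences in $(a,\omega)$;
\item sums of directional problems with separately chosen actions.
\end{enumerate}
\end{prop}

Part (ii) covers a team of users who share a payoff and whose actions are complements.

\begin{thm}[The Exact Class of Decision Problems]\label{T:Directional}
With binary data, the following are equivalent for a decision problem.
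\begin{enumerate}[i.]
\item The problem is directional.
\item The canonical mechanism is optimal for every $g$-DP criterion and every ordered prior.
\item The canonical mechanism is optimal for every $g$-DP criterion and every anonymous prior.
\end{enumerate}
If $A$ is finite, they are also equivalent to:
\begin{enumerate}[i.]\setcounter{enumi}{3}
\item The geometric mechanism is optimal under $\epsilon$-DP for every $\epsilon>0$ and every anonymous prior.
\end{enumerate}
\end{thm}

\subsection{Comparing Experiments on Consecutive States}

The positive results rest on a statement that does not mention privacy. An experiment $\tau$ with real outputs has \emph{monotone likelihood ratios} (MLR) if it has Lebesgue densities $f_k$ with
\[
f_{k-1}(y)f_k(y')\ge f_{k-1}(y')f_k(y)\qquad\text{for all }y<y'\text{ and }1\le k\le K.
\]

\begin{thm}[Dominance on Consecutive States Implies Dominance in Directional Problems]\label{T:Compare}
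Let $\tau$ have MLR, and let $\sigma$ be any experiment with $g_{\sigma_{k-1},\sigma_k}\le g_{\tau_{k-1},\tau_k}$ for $k=1,\dots,K$. Then $V(\sigma)\le V(\tau)$ for every prior and every directional problem.
\end{thm}

A signal is described by its $K$ consecutive likelihood ratios. The proof first refines $\sigma$ so that each ratio has the same distribution as under $\tau$. The two experiments then differ only in how the ratios are matched with one another. Under $\tau$ they all rise together, and \eqref{E:Dir} makes that the most valuable matching.

\section{Conclusion}

For counts of binary records, an agency that uses $f$-DP can publish canonical noise without knowing its users' payoffs, provided that their problems are directional and the prior is ordered. Independent records are always ordered, so known differences between respondents are no obstacle. Strong dependence within households can be one. With magnitude data, or under R\'enyi DP or zCDP, the agency must favor some monotone users over others.

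Two questions remain. We have not determined which unordered priors admit a universal mechanism under an irregular criterion. And where no universal mechanism exists, we have not bounded how close a single mechanism can come to serving everyone.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Awan, J., and A. Ramasethu (2024). Optimizing noise for $f$-differential privacy via anti-concentration and stochastic dominance. arXiv:2308.08343.

Awan, J., and A. Slavkovi\'c (2018). Differentially private uniformly most powerful tests for binomial data. \emph{NeurIPS}.

Awan, J., and S. Vadhan (2023). Canonical noise distributions and private hypothesis tests. \emph{Annals of Statistics} 51.

Blackwell, D. (1953). Equivalent comparisons of experiments. \emph{Annals of Mathematical Statistics} 24.

Borcea, J., P. Br\"and\'en, and T. Liggett (2009). Negative dependence and the geometry of polynomials. \emph{Journal of the AMS} 22.

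Brenner, H., and K. Nissim (2014). Impossibility of differentially private universally optimal mechanisms. \emph{SIAM Journal on Computing} 43.

Bun, M., and T. Steinke (2016). Concentrated differential privacy: simplifications, extensions, and lower bounds. \emph{TCC}.

Cheng, X., and Y. Kim (2026). On the monotonicity of information measures. arXiv:2404.15158.

Dong, J., A. Roth, and W. Su (2022). Gaussian differential privacy. \emph{Journal of the Royal Statistical Society B} 84.

Ghosh, A., T. Roughgarden, and M. Sundararajan (2012). Universally utility-maximizing privacy mechanisms. \emph{SIAM Journal on Computing} 41.

Jewitt, I. (2007). Information order in decision and agency problems. Working paper.

Kifer, D., and B.-R. Lin (2010). Towards an axiomatization of statistical privacy and utility. \emph{PODS}.

Kim, Y. (2023). Comparing information in general monotone decision problems. \emph{Journal of Economic Theory} 211.

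Lehmann, E. (1988). Comparing location experiments. \emph{Annals of Statistics} 16.

Lorentz, G. (1953). An inequality for rearrangements. \emph{American Mathematical Monthly} 60.

Mironov, I. (2017). R\'enyi differential privacy. \emph{CSF}.

Pan, Y., Z. S. Wu, H. Xu, and S. Zheng (2024). Differentially private Bayesian persuasion. arXiv:2402.15872.

Pemantle, R. (2000). Towards a theory of negative dependence. \emph{Journal of Mathematical Physics} 41.

Quah, J., and B. Strulovici (2009). Comparative statics, informativeness, and the interval dominance order. \emph{Econometrica} 77.

Rassouli, B., and M. Varasteh (2026). Differentially private consistent release of counting queries. arXiv:2607.10952.

Riess, A., J. F. Gomez, F. Calmon, J. Schnabel, and G. Kaissis (2026). Optimal conversion from R\'enyi differential privacy to $f$-differential privacy. arXiv:2602.04562.

Schmutte, I., and N. Yoder (2022). Information design for differential privacy. arXiv:2202.05452. Theorem numbers refer to the revised version.

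Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics} 36.
\par}

\appendix
\section{Proofs}

\noindent\emph{Notation.} A \emph{test} of a mechanism $\pi$ is a function $\varphi(\theta)=\int h\,d\pi_\theta$, where the \emph{rule} $h$ takes values in $[0,1]$. We write $\bphi(k)=\sum_\theta\beta^k(\theta)\varphi(\theta)$. A \emph{private test} is a test of some private mechanism. We write $g^m$ for the $m$th iterate of $g$, and $e_i$ for the $i$th unit vector.

\subsubsection*{Private Tests and Oblivious Mechanisms}

Under $g$-DP, $g$ is concave, continuous and nondecreasing. Our nontriviality assumptions give $\delta<1$ and $g(\alpha)>\alpha$ on $(0,1)$. Closure under swapping gives
\begin{equation}\label{E:Sym}
\alpha'\le g(\alpha)\iff 1-\alpha\le g(1-\alpha').
\end{equation}
Hence $g=1$ exactly on $[1-\delta,1]$, and $g$ is strictly increasing on $[0,1-\delta]$.

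\begin{lem}[Private Tests]\label{L:Tests}
Assume $g$-DP on a finite connected graph.
\begin{enumerate}[i.]
\item A function $\varphi:\Theta\to[0,1]$ is a private test if and only if $\varphi(\theta')\le g(\varphi(\theta))$ for every ordered pair of adjacent databases.
\item If $x$ and $y$ are linked, every private test has $\bphi(y)\le g(\bphi(x))$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Necessity is the definition of the power function. For sufficiency, output $1$ with probability $\varphi(\theta)$ and $0$ otherwise. The power function of an adjacent pair is the least concave majorant of the points $(0,0)$, $(1,1)$, $(\varphi(\theta),\varphi(\theta'))$ and $(1-\varphi(\theta),1-\varphi(\theta'))$. All four lie weakly below $g$, the last by \eqref{E:Sym}.

(ii) Average the inequality in (i) over the coupling and apply Jensen's inequality.
\end{proof}

For values $x\ne y$, let $X$ and $Y$ be the sets of databases with those statistics. For $B\subseteq Y$, let $\partial B$ be the set of databases in $X$ adjacent to a member of $B$. By the weighted form of Hall's marriage theorem (Strassen, 1965), $x$ and $y$ are linked if and only if
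\begin{equation}\label{E:Hall}
\beta^y(B)\le\beta^x(\partial B)\quad\text{for all }B\subseteq Y.
\end{equation}

\begin{lem}[Exploiting a Missing Link]\label{L:Hall}
Assume $g$-DP on a finite connected graph. For $B\subseteq Y$ and $0\le\alpha<\alpha'\le g(\alpha)$, there is a private test with
\[
\bphi(x)=\alpha+(\alpha'-\alpha)\beta^x(\partial B),\qquad
\bphi(y)=g(\alpha)+(g(\alpha')-g(\alpha))\beta^y(B).
\]
If $x$ and $y$ are not linked, some private test has $\bphi(x)\in(0,1)$ and $\bphi(y)>g(\bphi(x))$.
\end{lem}

\begin{proof}
Set $\varphi=\alpha'$ on $\partial B$ and $\alpha$ on the rest of $X$. Set $\varphi=g(\alpha')$ on $B$ and $g(\alpha)$ on the rest of $Y$. Let $d$ be the graph distance. We claim that $\varphi(\eta')\le g^{d(\eta,\eta')}(\varphi(\eta))$ for all distinct $\eta,\eta'\in X\cup Y$. Since $\alpha'\le g(\alpha)$, we have $\varphi(\eta')\le g(\varphi(\eta))$ except possibly when $\eta\in X\setminus\partial B$ and $\eta'\in B$. In that case $d(\eta,\eta')\ge2$ and $g(\alpha')\le g^2(\alpha)$. This proves the claim.

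The usual Lipschitz extension formula $\varphi(\theta)=\min_{\eta\in X\cup Y}g^{d(\eta,\theta)}(\varphi(\eta))$ therefore agrees with these values. It satisfies the inequality of Lemma~\ref{L:Tests}(i), so it is a private test.

For the last statement, take $B$ violating \eqref{E:Hall} and a point $\alpha\in(0,1-\delta)$ where $g$ is differentiable. Then $g'(\alpha)>0$, and as $\alpha'\downarrow\alpha$,
\[
\bphi(y)-g(\bphi(x))=(\alpha'-\alpha)\,g'(\alpha)\,[\beta^y(B)-\beta^x(\partial B)]+o(\alpha'-\alpha)>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Obliv}]
Lemma~\ref{L:Tests}(ii) shows that (iii) implies (i), and (i) clearly implies (ii).

Suppose that neighbors $x,y$ are not linked. Take the test $\varphi$ from the last part of Lemma~\ref{L:Hall}, and let $\lambda$ be a supergradient of $g$ at $\bphi(x)$. Consider two actions. Action $0$ pays zero. Action $1$ pays $1/\mu_0(y)$ at $y$, $-\lambda/\mu_0(x)$ at $x$, and zero elsewhere. An oblivious private mechanism has value at most
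\[
\max_\alpha[g(\alpha)-\lambda\alpha]=g(\bphi(x))-\lambda\bphi(x).
\]
The test $\varphi$ earns $\bphi(y)-\lambda\bphi(x)$, which is strictly more. So (ii) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Apps}]
(i) The sums $0$ and $2$ are neighbors, but $e_1+e_2$ is not adjacent to the zero database, so they are not linked. Likewise, the count vectors $0$ and $(1,1,0,\dots,0)$ are neighbors. The database in which two different respondents have one characteristic each is not adjacent to the zero database.

(ii) Given the histogram, the database is a uniformly random arrangement. Moving a uniformly chosen member of one category to another couples the two uniform laws.

(iii) With binary records, adjacent databases with different sums have the same number of zeros. So consecutive sums are linked exactly when the number of zeros has the same conditional law at both. For the last claim, $0$ and $2$ are neighbors, but $\{1,1\}$ is not adjacent to any database with sum zero.
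\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Ordered}]
Under an anonymous prior, $\beta^{k-1}$ and $\beta^k$ are uniform on the two sides of a connected biregular bipartite graph. Counting edges gives \eqref{E:Hall}, with strict inequality unless $B$ is empty or all of $Y$. Those two cases hold with equality for every prior, so \eqref{E:Hall} holds on a neighborhood.

Borcea, Br\"and\'en and Liggett (2009) prove that strongly Rayleigh measures, which include all product measures, have stochastically increasing levels. Finally, reweighting by a function of the count leaves each $\beta^k$ unchanged.
\end{proof}

\subsubsection*{Directional Problems and the Comparison of Experiments}

\begin{proof}[Proof of Proposition \ref{P:Dir}]
Write $x=z^{b,1}-z$ and $y=z^{1,c}-z$. These vectors are proportional to the restrictions of $z$ to $\{\omega<k\}$ and $\{\omega\ge l\}$. Let $a$ be optimal at $z+x+y$, and let $a'$ be optimal at $z$.

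(i) It suffices to show that $U_x(a')\ge U_x(a)$ if $a\ge a'$, and that $U_y(a')\ge U_y(a)$ if $a<a'$. In the first case, using $a'$ at $z+x$ and $a$ at $z+y$ gives \eqref{E:Dir}. In the second, the opposite assignment does. Both claims are instances of the comparative statics of Quah and Strulovici (2009), and we verify them directly. All intervals below are intersected with $A$.

Suppose $a>a'$ and $U_x(a)>U_x(a')$. Let $t$ maximize $U_x$ on $[a',a]$. Since $a'$ is optimal at $z$, there is $\omega'\ge k$ with $u(t,\omega')<u(a',\omega')$. Let $t'<t$ be the largest maximizer of $u(\cdot,\omega')$ on $[a',t]$. For $\omega<k$, no $t''>t'$ maximizes $u(\cdot,\omega)$ on $[t',t]$, because interval dominance would then give $u(t'',\omega')\ge u(t',\omega')$. So $u(t',\omega)>u(t,\omega)$ for all $\omega<k$. This contradicts the choice of $t$.

Suppose $a<a'$ and $U_y(a)>U_y(a')$. Let $t$ maximize $U_y$ on $[a,a']$. There is $\omega<l$ with $u(t,\omega)<u(a',\omega)$. Let $t'$ maximize $u(\cdot,\omega)$ on $[t,a']$. Interval dominance gives $u(t',\omega')>u(t,\omega')$ for all $\omega'\ge l$, again a contradiction.

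(ii) The function $u(a',\cdot)-u(a\wedge a',\cdot)$ is nondecreasing and has nonnegative $z$-weighted sum. So its $y$-weighted sum is nonnegative too. By supermodularity,
\[
U_y(a\vee a')-U_y(a)\ge U_y(a')-U_y(a\wedge a')\ge0.
\]
Symmetrically, $U_x(a\wedge a')\ge U_x(a)$. Also $U_z(a\vee a')+U_z(a\wedge a')\ge U_z(a)+U_z(a')$. Adding these inequalities shows that using $a\wedge a'$ at $z+x$ and $a\vee a'$ at $z+y$ gives \eqref{E:Dir}.

(iii) The value functions add.
\end{proof}

The next lemma is the core of Theorem~\ref{T:Compare}. Let $[n]=\{1,\dots,n\}$, and let $r_1,\dots,r_K:[n]\to(0,\infty)$ be nondecreasing. For $x\in[n]^K$ and $0\le j\le K$, put $L_j(x)=\prod_{i>j}r_i(x_i)^{-1}$. Thus $L_K=1$ and $L_j/L_{j-1}=r_j(x_j)$.

\begin{lem}[A Weighted Rearrangement Inequality]\label{L:Lorentz}
Let $w:[n]^K\to\R$. Suppose that for each $1\le m<K$, the function $w/L_m$ has increasing differences between the blocks $(x_1,\dots,x_m)$ and $(x_{m+1},\dots,x_K)$, each ordered coordinatewise. Then there are functions $\psi_j:[n]\to\R$ such that
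\[
w(x)\le\sum_{j=1}^K\psi_j(x_j)L_j(x),
\]
with equality whenever $x_1=\dots=x_K$.
\end{lem}

\begin{proof}
We induct on $K$. For $K=1$, take $\psi_1=w$.

Let $K\ge2$. The function $H(p,i)=(w/L_1)(p,i,\dots,i)$ has increasing differences. Choose $\psi_1$ with $\psi_1(p+1)-\psi_1(p)=H(p+1,p)-H(p,p)$. Then $p=i$ maximizes $H(p,i)-\psi_1(p)$ for every $i$. Put
\[
\tilde w=w-\psi_1(x_1)L_1,\qquad w'(x_2,\dots,x_K)=\max_{x_1}\tilde w(x).
\]
We have $w\le\psi_1(x_1)L_1+w'$, with equality on the diagonal. So it remains to show that $w'$ satisfies the hypothesis for $2\le m<K$. Note that $\tilde w$ satisfies the hypothesis for every $m$, since $\psi_1(x_1)L_1/L_m$ depends only on the first block.

Fix $m\ge2$. Write $x=(p,y,z)$, with $y=(x_2,\dots,x_m)$ and $z=(x_{m+1},\dots,x_K)$, and let $W=\tilde w/L_m$. Take $y\ge y'$ and $z\ge z'$. Let $p$ maximize $W(\cdot,y,z')$ and let $p'$ maximize $W(\cdot,y',z)$. We must show that
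\begin{equation}\label{E:Goal}
W(p,y,z')+W(p',y',z)\le\max W(\cdot,y,z)+\max W(\cdot,y',z').
\end{equation}
If $p\ge p'$, this follows from increasing differences at $m$.

Suppose $p<p'$, and let $\Delta(y,z)=W(p',y,z)-W(p,y,z)$. The ratio $R(y)=L_m/L_1=\prod_{i=2}^m r_i(x_i)$ is positive and nondecreasing in $y$. By increasing differences at $1$, the product $R(y)\Delta(y,z)$ is nondecreasing in $(y,z)$. The choice of $p$ gives $\Delta(y,z')\le0$. Therefore
\[
R(y')\Delta(y',z')\le R(y)\Delta(y,z')\le R(y')\Delta(y,z'),
\]
so $\Delta(y',z')\le\Delta(y,z')$. Combining this with increasing differences at $m$,
\begin{align*}
W(p,y,z')+W(p',y',z)&=W(p',y,z')+W(p',y',z)-\Delta(y,z')\\
&\le W(p',y,z)+W(p',y',z')-\Delta(y',z')\\
&=W(p',y,z)+W(p,y',z').
\end{align*}
This proves \eqref{E:Goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Compare}]
\emph{Step 1: Reduction to positive matrices.}
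Since $A$ is compact and $u$ is continuous, $V(\sigma)$ is the supremum of the values of the finite garblings of $\sigma$. Garbling $\sigma$ preserves the hypothesis, and the value of a finite experiment is continuous in its entries. After mixing in a little uniform noise, we may thus assume that $\sigma$ is a finite matrix with positive entries.

Each $g_{\sigma_{k-1},\sigma_k}$ is then a polygon from $(0,0)$ to $(1,1)$. For each $k$ and each interior vertex of this polygon, with abscissa $\alpha$, choose a threshold $t$ with $\tau_{k-1}((t,\infty))=\alpha$. By MLR and the Neyman--Pearson lemma, $\tau_k((t,\infty))=g_{\tau_{k-1},\tau_k}(\alpha)$. Replace $\tau$ by the experiment that reports which of the $n$ intervals cut out by these thresholds contains the output. This does not raise $V(\tau)$, and by concavity it preserves the hypothesis on power functions. By MLR, every $2\times2$ minor from two consecutive rows of the new matrix is nonnegative.

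Blackwell's theorem now gives stochastic matrices $G_k$ with $\sigma_j=\tau_jG_k$ for $j\in\{k-1,k\}$. Mixing $\sigma$ with an arbitrarily small amount of uniform noise again, we may assume that each $G_k$ is positive. Let $M$ be the stochastic matrix with $M(i,i')$ proportional in each row to $\eta^{|i-i'|}$. All its $2\times2$ minors are nonnegative, and $M\to I$ as $\eta\to0$. For small $\eta>0$, each $M^{-1}G_k$ is therefore a positive stochastic matrix. Replace $\tau$ by its garbling $\tau M$, and $G_k$ by $M^{-1}G_k$. Now $\tau$ is positive. By the Cauchy--Binet formula, $r_k(i)=\tau_k(i)/\tau_{k-1}(i)$ is nondecreasing in $i\in[n]$.

\emph{Step 2: Refining $\sigma$.}
Given the state $\omega$ and the output $s$ of $\sigma$, draw $x_1,\dots,x_K\in[n]$ independently, with
\[
\Pr(x_k=i\mid s,\omega)=\frac{\tau_j(i)G_k(i,s)}{\sigma_j(s)},\qquad
j=\begin{cases}k-1&\text{if }\omega<k,\\ k&\text{if }\omega\ge k.\end{cases}
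\]
Let $\hat\sigma$ report $(s,x)$, so that $V(\sigma)\le V(\hat\sigma)$. Between states $k-1$ and $k$, only the laws of $s$ and $x_k$ change, and direct calculation gives $\hat\sigma_k(s,x)/\hat\sigma_{k-1}(s,x)=r_k(x_k)$. Hence $\hat\sigma_k(s,x)=\hat\sigma_K(s,x)L_k(x)$. Moreover, $x_k$ has law $\tau_k$ in state $k$.

\emph{Step 3: Rearranging.}
Let $w(x)=v\big((\mu_0(j)L_j(x))_{j\in\Omega}\big)$, and fix $k\le m<l$. Consider the vector $(\mu_0(j)L_j/L_m)_j$. Lowering $x_k$ multiplies its entries $j<k$ by some $b\ge1$. Raising $x_l$ multiplies its entries $j\ge l$ by some $c\ge1$. Since $v$ is positively homogeneous, \eqref{E:Dir} says that $w/L_m$ has increasing differences in $(x_k,x_l)$. Changing one coordinate at a time gives the hypothesis of Lemma~\ref{L:Lorentz}. Therefore
\begin{align*}
V(\hat\sigma)=\sum_{s,x}\hat\sigma_K(s,x)w(x)
&\le\sum_{k=1}^K\sum_{s,x}\hat\sigma_k(s,x)\psi_k(x_k)\\
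&=\sum_{k=1}^K\sum_i\tau_k(i)\psi_k(i)
=\sum_i\tau_K(i)\,w(i,\dots,i)=V(\tau).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Directional}]
(i)$\Rightarrow$(ii). The canonical mechanism is private, and each consecutive pair in its experiment has power function $g$. By symmetry, its density in state $k$ is $F'(k-y)$. Differentiating \eqref{E:CND} shows that the likelihood ratio of $k$ to $k-1$ at the output $y$ is
\begin{equation}\label{E:LR}
g'(F(k-1-y)),
\end{equation}
read as $+\infty$ where $F(k-1-y)=0$. This is nondecreasing in $y$, so the experiment has MLR. If the prior is ordered, Lemma~\ref{L:Tests}(ii) gives $g_{\sigma_{k-1},\sigma_k}\le g$ for the experiment $\sigma$ induced by any private mechanism. Theorem~\ref{T:Compare} now applies.

Proposition~\ref{P:Ordered} shows that (ii) implies (iii), and (iv) is a special case of (iii).

(iii)$\Rightarrow$(i). Fix $k<l$ and $b>1$. Let $\kappa=1/(1+b+(l-k)(b-1))$ and
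\[
g(\alpha)=\min\{b\alpha,\ \alpha+(b-1)\kappa,\ 1-(1-\alpha)/b\}.
\]
This function satisfies \eqref{E:Sym}. Its slope falls by a factor of $b$ at each of its kinks $\kappa$ and $1-b\kappa$, and $g^{l-k}(\kappa)=1-b\kappa$.

Choose $y_0$ with $F(k-1-y_0)=\kappa$. By \eqref{E:LR}, as the output crosses $y_0$, the $k$th and $l$th likelihood ratios rise by a factor of $b$ and the others do not change. So for some positive vector $\zeta$, the likelihood vectors just below and just above $y_0$ are proportional to $\zeta^{b,1}$ and $\zeta^{1,b}$.

For small $t>0$, remove portions of these outputs with likelihood vectors $t\zeta^{b,1}$ and $t\zeta^{1,b}$. Replace them by two new outputs with likelihood vectors $t\zeta$ and $t\zeta^{b,b}$. On the states $\omega<l$, and also on the states $\omega\ge k$, the new pair of vectors equals the old pair up to order. Every consecutive pair of states thus keeps its power function, and the new mechanism is private.

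Given a positive vector $z$, take the anonymous prior with $\mu_0(\omega)\propto z(\omega)/\zeta(\omega)$. Optimality of the canonical mechanism gives \eqref{E:Dir} at $z$ with $c=b$. Summing such inequalities over a grid gives \eqref{E:Dir} for the multipliers $b^i$ and $b^j$, for all positive integers $i,j$. Since $b>1$ is arbitrary, continuity gives all multipliers.

(iv)$\Rightarrow$(i) for finite $A$. The function $v$ is convex and piecewise linear. Its distributional Hessian is a sum over the walls between its regions of linearity. A wall across which the payoff vector changes by $d$ contributes $dd^\top/|d|$ times surface measure.

Let $D^-=\sum_{\omega<k}z(\omega)\partial_\omega$ and $D^+=\sum_{\omega\ge l}z(\omega)\partial_\omega$. These are constant vector fields in logarithmic coordinates. If $D^-D^+v\le0$ as a distribution, then mollifying in those coordinates and integrating gives \eqref{E:Dir}. So if \eqref{E:Dir} fails, some positive probability vector $\mu$ in the relative interior of a wall satisfies
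\[
\Big(\sum_{\omega<k}\mu(\omega)d(\omega)\Big)\Big(\sum_{\omega\ge l}\mu(\omega)d(\omega)\Big)>0.
\]
Put $t_j=\sum_{\omega\ge j}\mu(\omega)d(\omega)$ for $1\le j\le N$. Since $d\cdot\mu=0$, we have $t_kt_l<0$. Hence $\sum_j|t_j|>|\sum_jt_j|$.

Take the anonymous prior with $\mu_0=\mu$. Near $\mu$, $v(z)$ is a linear function plus $(d\cdot z)^+$. For small $\epsilon$, all posteriors of an oblivious $\epsilon$-DP mechanism lie in this neighborhood. Summation by parts then gives
\[
V(\sigma)-v(\mu)=\sum_s\Big(\sum_{j=1}^Nt_j[\sigma_j(s)-\sigma_{j-1}(s)]\Big)^+.
\]
For the geometric mechanism, pool the outputs $s\le0$ and pool the outputs $s\ge N$, which loses no information. The differences in brackets are $\mp\epsilon/2+O(\epsilon^2)$ for the two pooled outputs and $O(\epsilon^2)$ for the others. The gain is therefore $\frac\epsilon2|\sum_jt_j|+O(\epsilon^2)$.

Now let $\eta=\epsilon/(2+2N\epsilon)$. Consider the binary mechanism that outputs $1$ with probability $\frac12+\eta\sum_{j\le\omega}\operatorname{sign}t_j$. Its consecutive probability ratios are at most $1+\eta/(\frac12-N\eta)=1+\epsilon$ in either direction, so it is $\epsilon$-DP. Its gain is $\eta\sum_j|t_j|$, which is larger for small $\epsilon$. So (iv) fails.
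\end{proof}

\subsubsection*{Universal Mechanisms}

\begin{lem}[Tests of a Universal Mechanism]\label{L:Match}
Let $\pi$ be universal under any criterion. For every private test $\varphi'$ and every $1\le k\le K$, there is a test $\varphi$ of $\pi$ with $\bphi(j)\le\bphi'(j)$ for $j<k$ and $\bphi(j)\ge\bphi'(j)$ for $j\ge k$.
\end{lem}

\begin{proof}
The vectors $\bphi$ arising from tests of $\pi$ form a compact convex set $C$. Suppose the claim fails. By separation, there is a vector $d$, nonpositive below $k$ and nonnegative from $k$ on, with $d\cdot\bphi'>\max_{\bphi\in C}d\cdot\bphi$. After a small perturbation, all these signs are strict. The problem with $u(0,\cdot)=0$ and $u(1,j)=d(j)/\mu_0(j)$ is then monotone, and $\pi$ is not optimal in it.
\end{proof}

\begin{lem}[Common Optimal Tests]\label{L:NP}
Assume $g$-DP, and let $(P,Q),(P,Q')\in\crit$. Suppose that for every $\alpha\in[0,1-\delta]$, some rule has expectation $\alpha$ under $P$ and expectation $g(\alpha)$ under both $Q$ and $Q'$. Then $Q$ and $Q'$ have the same absolutely continuous part with respect to $P$. If $\delta=0$, then $Q=Q'$.
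\end{lem}

\begin{proof}
Let $q,q'$ be the densities of those parts. For $\lambda>0$, choose $\alpha\in[0,1-\delta]$ to maximize $g(\alpha)-\lambda\alpha$. The corresponding rule $h$ maximizes both $\int h\,d(Q-\lambda P)$ and $\int h\,d(Q'-\lambda P)$. So, $P$-almost surely, $h=1$ where $q>\lambda$ and $h=0$ where $q'<\lambda$. Thus $P(q'<\lambda<q)=0$. Taking all rational $\lambda$, and exchanging $q$ and $q'$, gives $q=q'$. If $\delta=0$, there are no singular parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Sufficiency follows from Proposition~\ref{P:Dir}(i) and Theorem~\ref{T:Directional}. For necessity, let $\pi$ be universal. Fix a measure $\nu$ dominating every $\pi_\theta$, and let $S_\theta$ be the set where the density of $\pi_\theta$ is positive.

\emph{Step 1: The criterion is $g$-DP.}
Take any $(P,Q)\in\crit$. The mechanism that uses $P$ at $\theta=0$ and $Q$ elsewhere is private. The databases with statistic $1$ are $e_1,\dots,e_N$. Let $g_i$ be the power function of $(\pi_0,\pi_{e_i})$. Applying Lemma~\ref{L:Match} with $k=1$ to the most powerful tests of $(P,Q)$ gives
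\[
\sum_i\beta^1(e_i)\,g_i\ge g_{P,Q}.
\]
In particular, this weighted average is at least each $g_i$. The weights are positive, so all the $g_i$ equal one function $g$, and $g\ge g_{P,Q}$ for every pair in $\crit$. This proves (b).

\emph{Step 2: Forced tests.}
Let $n(\theta)$ be the number of nonzero entries of $\theta$. We claim that for every $\alpha\in[0,1-\delta]$,
\begin{equation}\label{E:Forced}
\theta\mapsto g^{n(\theta)}(\alpha)\quad\text{is a test of }\pi.
\end{equation}
This function is a private test by Lemma~\ref{L:Tests}(i). Lemma~\ref{L:Match} gives a test $\varphi$ of $\pi$ that has $\varphi(0)\le\alpha$ and at least as high an average at each positive statistic. But privacy along a shortest path from $0$ gives $\varphi(\theta)\le g^{n(\theta)}(\alpha)$. Since the prior has full support, equality holds at every $\theta\ne0$. Finally, $g(\varphi(0))\ge\varphi(e_1)=g(\alpha)$ forces $\varphi(0)=\alpha$.

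Suppose that $\delta=0$. We claim that $\pi_\theta$ depends only on $n(\theta)$. Assume inductively that all databases with $n(\theta)=j$ share a law $P$. Each database with $n(\theta)=j+1$ is adjacent to one of them. Since $g^j$ maps $[0,1]$ onto itself, \eqref{E:Forced} and Lemma~\ref{L:NP} show that these databases also share a law.

\emph{Step 3: The data are binary.}
Suppose $T\ge2$. If $\delta=0$, apply Step 2 after replacing each $\theta_i$ by $T-\theta_i$. (Lemma~\ref{L:Match} is invariant under this change, with $1-\varphi$ in place of $\varphi$.) It follows that $\pi_\theta$ depends only on the number of entries different from $T$. So $\pi_0=\pi_{e_1}$. This contradicts $g_1=g$, as $g$ is not the identity.

Now let $\delta>0$. The rule behind \eqref{E:Forced} with $\alpha=0$ vanishes almost everywhere on $S_0$, so $\pi_\theta(S_0^c)\ge g^{n(\theta)}(0)$. Privacy gives the reverse inequality. Hence
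\[
\pi_{2e_1}(S_0)=1-\delta,\qquad \pi_{e_1+e_2}(S_0^c)=g(\delta).
\]
Also, by \eqref{E:Forced} and Lemma~\ref{L:NP}, $\pi_{e_1}$ and $\pi_{2e_1}$ coincide on $S_0$.

The function equal to $1-\delta$ for $\omega_\theta\le1$ and to $1$ otherwise is a private test. By Lemma~\ref{L:Match}, $\pi$ has a test $\varphi$, with rule $h$, such that $\varphi(\theta)=1$ whenever $\omega_\theta\ge2$ and $\bphi(1)\le1-\delta$. Each $e_i$ is adjacent to $2e_i$, so $\varphi(e_i)\ge1-\delta$. Thus $\varphi(e_1)=1-\delta$. But
\[
\int_{S_0}h\,d\pi_{e_1}=\int_{S_0}h\,d\pi_{2e_1}=1-\delta.
\]
So the rule $h\mathbf 1_{S_0^c}$ has expectation $0$ at $e_1$ and expectation $g(\delta)>g(0)$ at the adjacent database $e_1+e_2$. This violates privacy, and (a) follows.

\emph{Step 4: The prior is ordered if $\pi$ is oblivious or $\delta=0$.}
From now on $T=1$. Suppose that $k-1$ and $k$ are not linked. Lemmas~\ref{L:Hall} and~\ref{L:Match} give a test of $\pi$ with $\bphi(k)>g(\bphi(k-1))$. No oblivious private mechanism has such a test. If $\delta=0$, then $\pi$ is oblivious by Step 2, since $n(\theta)=\omega_\theta$.

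\emph{Step 5: The prior is ordered if $\delta>0$ and $\lambda=g'(0+)<\infty$.}
Again suppose that $k-1$ and $k$ are not linked, and let $X$ and $Y$ be the databases with those counts. Then
\[
\rho=\max_{\emptyset\ne B\subseteq Y}\frac{\beta^k(B)}{\beta^{k-1}(\partial B)}>1.
\]
Put $S_X=\bigcup_{\theta\in X}S_\theta$, $S_Y=\bigcup_{\theta\in Y}S_\theta$ and $S=S_X\cap S_Y$.

Apply Lemma~\ref{L:Match} to the private test equal to $0$ below count $k$ and to $\delta$ from $k$ on. The resulting rule vanishes almost everywhere on $S_X$, so $\pi_{\theta'}(S_X^c)$ has $\beta^k$-average at least $\delta$. Privacy bounds each term by $\delta$. Hence $\pi_{\theta'}(S_X^c)=\delta$ for all $\theta'\in Y$. Symmetrically, $\pi_\theta(S_Y^c)=\delta$ for all $\theta\in X$.

For adjacent $\theta\in X$ and $\theta'\in Y$, and measurable $E\subseteq S$, we therefore have
\[
\delta+\pi_{\theta'}(E)=\pi_{\theta'}(E\cup S_X^c)\le g(\pi_\theta(E))\le\delta+\lambda\pi_\theta(E).
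\]
The same holds with $\theta$ and $\theta'$ exchanged.

Let $\varphi$ be any test of $\pi$, with rule $h$, and put $\chi(\theta)=\int_Sh\,d\pi_\theta$. For adjacent $\theta\in X$ and $\theta'\in Y$, the last display gives $\chi(\theta')\le\lambda\chi(\theta)$ and $\chi(\theta)\le\lambda\chi(\theta')$. The bipartite graph on $X\cup Y$ is connected. So there is $c\in(0,1]$, independent of $h$, such that $m=\min_X\chi$ satisfies $m\ge c\,\bar\chi(k-1)$.

For $t\ge0$, let $B_t=\{\theta'\in Y:\chi(\theta')>\lambda t\}$. Then $\chi>t$ on $\partial B_t$. Hence
\begin{align*}
\frac{\bar\chi(k)}\lambda=\int_0^\infty\beta^k(B_t)\,dt
&\le m+\rho\int_m^\infty\beta^{k-1}(\chi>t)\,dt\\
&=m+\rho\,(\bar\chi(k-1)-m)\le\rho'\,\bar\chi(k-1),
\end{align*}
where $\rho'=\rho-(\rho-1)c<\rho$. Since $\bphi(k)\le\delta+\bar\chi(k)$ and $\bar\chi(k-1)\le\bphi(k-1)$, every test of $\pi$ satisfies
\[
\bphi(k)\le\delta+\lambda\rho'\,\bphi(k-1).
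\]

Now apply Lemma~\ref{L:Hall} with a set $B$ attaining $\rho$, with $\alpha=0$, and with $\alpha'\downarrow0$. It gives private tests with $\bphi'(k-1)>0$ and
\[
\bphi'(k)=\delta+(\lambda\rho+o(1))\,\bphi'(k-1).
\]
For small $\alpha'$, this contradicts Lemma~\ref{L:Match}. Steps 4 and 5 cover every regular criterion, which proves (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Renyi}]
We show that (b) fails. That Bernoulli pairs trace the boundary of the R\'enyi constraint is also used by Riess et al.\ (2026).

Both criteria bound R\'enyi divergences $D_\gamma$ in both directions. R\'enyi DP does so at one order. zCDP bounds $D_\gamma/\gamma$ at all $\gamma>1$, and hence at $\gamma=1$ by passing to the limit.

Suppose that $(P,Q)\in\crit$ has the greatest power function $g$, and fix $\alpha\in(0,1)$. The Bernoulli pair with parameters $(\alpha,g(\alpha))$ is a garbling of $(P,Q)$. Its divergences are finite, so $\alpha<g(\alpha)<1$. Raising its second parameter would take it outside $\crit$. The divergences of nearby Bernoulli pairs are bounded uniformly in $\gamma$, so only a compact set of orders is relevant. By continuity, some constraint binds at a finite order.

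At that order the data-processing inequality holds with equality. By strict convexity, the garbling is then sufficient, so $(P,Q)$ is equivalent to this Bernoulli pair. Thus $g$ is piecewise linear with its only kink at $\alpha$. This cannot hold for two different values of $\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Irregular}]
Let $q/(1-q)=e^{1/2}$. Take a prior with $\beta^1(100)=\beta^2(011)=q$, in which the other databases with counts $1$ and $2$ each have conditional probability $(1-q)/2$. This is the prior of Example~\ref{Ex:House} with $q=p/(2-p)$. Since $q>1/2$, the set $B=\{011\}$ violates \eqref{E:Hall}.

Consider the mechanism that draws a label $j$ uniformly from $\{\omega_\theta,\omega_\theta+1\}$ and publishes $(j,y)$. Here $y$ is normal with variance $1$. Its mean is $\theta_2+\theta_3$ if $j=2$, and $\omega_\theta$ otherwise. Adjacent databases share exactly one label, which has probability $1/2$ under each. At that label their means differ by at most $1$. So the mechanism is $g$-DP.

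Let $\tau$ be the induced experiment, and let $\phi=\Phi'$. At label $2$, the densities under counts $1$ and $2$ are
\[
\tfrac12[q\phi(y)+(1-q)\phi(y-1)]\quad\text{and}\quad\tfrac12[(1-q)\phi(y-1)+q\phi(y-2)].
\]
By the choice of $q$,
\begin{equation}\label{E:Equal}
\frac{(1-q)\phi(y-1)}{q\phi(y)}=\frac{q\phi(y-2)}{(1-q)\phi(y-1)}=e^{y-1}.
\end{equation}
It follows that $\tau$ has MLR once $(j,y)$ is recorded as the real number $j+\Phi(y)$.

The pairs $(\tau_0,\tau_1)$ and $(\tau_2,\tau_3)$ have power function $g$. These counts are linked, so no private mechanism does better on them.

For counts $1$ and $2$, take any private test $\varphi$. Put $\alpha=\varphi(100)$ and $\alpha'=\frac12(\varphi(010)+\varphi(001))$. Then $\varphi(110),\varphi(101)\le g(\alpha)$ and $\varphi(011)\le g(\alpha')$. So for every $\lambda>0$,
\[
\bphi(2)-\lambda\bphi(1)\le[(1-q)g(\alpha)-\lambda q\alpha]+[q\,g(\alpha')-\lambda(1-q)\alpha'].
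\]
Under our mechanism, the pairs of databases $(100,110)$ and $(010,011)$ both have power function $g$. Consider the rule equal to $1$ when $j\ge3$, or when $j=2$ and $e^{y-1}>\lambda$, and to $0$ otherwise. By \eqref{E:Equal} and the Neyman--Pearson lemma, it maximizes both brackets and attains the bound. Since $\lambda$ is arbitrary, $(\tau_1,\tau_2)$ has the greatest power function that any private mechanism can induce.

Theorem~\ref{T:Compare} and Proposition~\ref{P:Dir}(i) now show that the mechanism is universal.
\end{proof}

\end{document}
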